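\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Sp}{\mathbb S_+}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\conv}{conv}

\title[Optimal separation in the mean-field limit]{The derivation of the aggregation equation: optimal separation of the particles and the threshold for propagation of chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

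\begin{document}

\begin{abstract}
We study first order particle systems whose force is bounded by $|x|^{-\alpha}$, $0\le\alpha<d-1$, with no sign or symmetry assumption. We prove that the mean-field limit holds without collisions, on the whole lifespan of the limit solution, if the initial data converge weakly and satisfy a discrete Kato condition. This condition is optimal: whenever it fails, a radial potential produces collisions after an arbitrarily small fraction of the mass is discarded. For independent initial positions and $\alpha>0$ we characterize the laws for which chaos propagates for every potential. For the usual $L^p$ densities the criterion is $\alpha<(d-2)/2$. At and beyond this exponent we construct a fixed, non-even potential for which a single close pair of particles disperses the entire swarm.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In first order models of swarming, the velocity of an individual is a weighted sum of pair forces derived from a potential $W$. Large groups are expected to obey the aggregation equation. For Lipschitz forces, Dobrushin's estimate \cite{Dob} shows that weak convergence of the empirical measures propagates in time. For singular forces more must be asked of the initial positions, because very close particles act on each other more strongly than the mean field does. This paper determines how much must be asked.

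Building on Hauray's work on vortices \cite{Hau}, Carrillo, Choi and Hauray \cite[Theorem 3.1]{CCH} treated all potentials with $|\nabla W|\le C|x|^{-\alpha}$ and $|D^2W|\le C|x|^{-1-\alpha}$, and solutions in $L^p$ with $(1+\alpha)p'<d$. They proved absence of collisions and convergence under the hypotheses
\begin{equation}\label{old}
\eta^0\to0,\qquad (\eta^0)^{d/p'}(\eta^0_m)^{-1-\alpha}\to0 .
\end{equation}
Here $\eta^0$ is the initial error in the Wasserstein distance $d_\infty$, and $\eta_m^0$ is the smallest initial distance between particles. They also proved propagation of chaos for compactly supported densities when $(1+\alpha)p'<\frac{p-1}{2p-1}d$. For $p=\infty$ this is the range $\alpha<(d-2)/2$ of \cite{Hau}.

Later progress has mostly used the structure of the force. The modulated energy method \cite{Due,Ser,NRS} reaches and passes the Coulomb singularity for kernels with a positive energy. A different approach, by duality, is developed in \cite{BDJ}. Nguyen and Serfaty \cite{NS} consider smooth solutions and almost antisymmetric forces, which may be attractive and need not be gradients. In the sub-Coulomb case with $d\ge3$ they assume a bound on a microscopic singular sum, and a quantitative closeness of the data on a range of scales.

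The work closest to our positive result is that of H\"ofer and Schubert \cite{HS}. For bounded densities and divergence-free, non-attractive kernels, they propagate singular sums together with ratios of distances, under a rate condition in a Wasserstein distance. The sign of the force lets them admit isolated close pairs, and they obtain propagation of chaos for $\alpha<\min\{(d-1)/2,(2d-3)/3\}$. Without structural assumptions, the exponent $(d-2)/2$ has to our knowledge been neither improved nor shown to be necessary.

We keep the whole class of potentials of \cite{CCH} and replace \eqref{old} by weak convergence together with
\begin{equation}\label{K}\tag{K}
\lim_{\delta\to0}\ \limsup_{N\to\infty}\ \max_i\sum_{j:\ 0<|X^0_i-X^0_j|\le\delta}\frac{m_j}{|X_i^0-X_j^0|^{1+\alpha}}=0 .
\end{equation}
Theorem \ref{main} shows that this suffices. It needs no rate of convergence and no compact support, and the limit may be a singular measure. Its proof is short and follows the bootstrap scheme of \cite{Hau,HS}. The main new content lies in the converse statements.

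Theorem \ref{nec} applies to \emph{every} sequence that violates \eqref{K}. It shows that \eqref{K} is the weakest sufficient hypothesis that survives the removal of particles. Theorem \ref{chaos} gives a necessary and sufficient condition for propagation of chaos. In particular, for $L^p$ densities with $(1+\alpha)p'<d$ and $\alpha>0$, the exact range is $\alpha<(d-2)/2$. Outside this range weak convergence itself fails, although no particles collide. The counterexample turns a close pair into a device that reads the positions of the other particles and then carries them away. The general idea of designing a nonlinearity so that it executes a program is familiar from Tao's work \cite{Tao}; our construction is different.

These results have three limits. Theorem \ref{nec} discards a small fraction of the mass, and it produces collisions. We do not prove that every violation of \eqref{K} also destroys weak convergence. The potentials that do destroy it here are not even, which the hypotheses of \cite{CCH} allow; nothing is asserted about convergence through collisions for even potentials. Finally, the Newtonian exponent $\alpha=d-1$ is not treated.

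Section \ref{s2} contains the notation and a stability estimate. Section \ref{s3} proves that \eqref{K} is sufficient and necessary. The well-posedness theory used there is postponed to Section \ref{s4}. Section \ref{s5} deals with random data, and the construction behind the counterexample occupies Section \ref{s6}.

\section{The Dobrushin approach for singular potentials}\label{s2}

\subsection{The model}
Throughout, $d\ge2$, $0\le\alpha<d-1$ and $\beta:=1+\alpha$. A potential $W\in C^2(\R^d\setminus\{0\})$ is \emph{admissible} if
\[
[W]:=\sup_{x\ne0}\big(|x|^\alpha|\nabla W(x)|+|x|^\beta|D^2W(x)|\big)<\infty .
\]
We put $K=-\nabla W$ and $K(0)=0$. The aggregation equation and its particle approximation are
\begin{gather}
\partial_t\rho+\nabla\cdot(\rho u)=0,\qquad u=K*\rho,\label{pde}\\
\dot X_i=\sum_{j\ne i}m_jK(X_i-X_j),\qquad i=1,\dots,N.\label{ode}
\end{gather}
The masses $m_i>0$ add up to one, the initial positions $X_i^0$ are distinct, and $\mu_N(t)=\sum_im_i\delta_{X_i(t)}$. The classical solution of \eqref{ode} exists until the smallest distance tends to zero, which we call a collision.

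\subsection{Basic tools}
We write $d_q$, $1\le q\le\infty$, for the Wasserstein distances, which may be infinite. Weak convergence is metrized by
\[
\bar d(\mu,\nu)=\inf_\pi\int\min(|x-y|,1)\,d\pi(x,y),
\]
where $\pi$ runs over couplings. Let $G(x)=|x|^{-\beta}$ for $x\neq0$, and $G(0)=0$. As in \cite{Hau,CCH},
\begin{equation}\label{key}
|K(x)-K(y)|\le C[W]\,|x-y|\,\big(G(x)+G(y)\big)\qquad\text{for all }x,y\in\R^d .
\end{equation}
Indeed, let $0<|x|\le|y|$. Use the bound on $D^2W$ if $|x-y|\le|x|/2$, and the bound on $\nabla W$ otherwise. This gives \eqref{key} with $G(x)$ alone. The case $x=0$ is immediate. The same argument shows that $G$ may be replaced by $G\mathbf 1_{\{|x|\le R\}}$ if $W$ vanishes outside $B(0,R)$. Since $|K|\le[W](1+G)$, we also have
\begin{equation}\label{key2}
|K(x)-K(y)|\le C[W]\min(|x-y|,1)\big(1+G(x)+G(y)\big).
\end{equation}

\begin{definition}
For a probability measure $\rho$, let
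\[
\kappa_\rho(\delta)=\sup_{x\in\R^d}\int_{|x-y|\le\delta}G(x-y)\,d\rho(y),\qquad S(\rho)=\sup_{x\in\R^d}G*\rho(x).
\]
The Kato class $\cK$ consists of those $\rho$ for which $\kappa_\rho(\delta)\to0$ as $\delta\to0$.
\end{definition}

The name comes from the theory of Schr\"odinger operators, see \cite{AS}. Measures in $\cK$ have no atoms, and $S(\rho)<\infty$. The class contains every $\rho$ with $\rho(B(x,r))\le Cr^s$ for some $s>\beta$. Examples are $L^p$ densities with $\beta p'<d$, and uniform measures on spheres if $\alpha<d-2$.

By \eqref{key}, if $S(\rho)<\infty$, then $K*\rho$ is bounded and $\Lip(K*\rho)\le C[W]S(\rho)$. A \emph{solution} of \eqref{pde} on $[0,T]$ is a weakly continuous curve $\rho_t$ such that $\sup_tS(\rho_t)<\infty$ and $\rho_t=\Psi_t\#\rho^0$, where $\Psi$ is the flow of $K*\rho_t$. Theorem \ref{wp} provides, for each $\rho^0\in\cK$, a unique solution on a maximal interval $[0,T^*)$. The $L^p$ solutions of \cite{CCH} are solutions in this sense.

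\subsection{A stability estimate}
\begin{lemma}\label{stab}
Let each of $\mu_t,\nu_t$ be a solution of \eqref{pde} or the empirical measure of a collision-free solution of \eqref{ode}. Assume that $G*\mu_t\le S$ on the support of $\mu_t$, and likewise for $\nu_t$. Then, for $\mathsf d=\bar d$ and for $\mathsf d=d_q$, $1\le q\le\infty$,
\[
\mathsf d(\mu_t,\nu_t)\le e^{C[W](1+S)t}\,\mathsf d(\mu_0,\nu_0).
\]
\end{lemma}

\begin{proof}
Take a coupling $\pi$ of the initial measures. Let $X,Y$ be the two trajectories, regarded as functions on the probability space defined by $\pi$, and put $\xi=X-Y$. With primes denoting a second copy, \eqref{key} gives
\[
|\dot\xi|\le C[W]\int(|\xi|+|\xi'|)\,H\,d\pi',\qquad H=G(X-X')+G(Y-Y').
\]
The kernel $H$ is symmetric and $\int H\,d\pi'\le2S$. By Schur's test it has norm at most $2S$ on each $L^q(\pi)$, and Gronwall's lemma concludes. For $\bar d$, apply the same argument to $\min(|\xi|,1)$, using \eqref{key2} and the kernel $1+H$.
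\end{proof}

\section{Mean-Field Limit under a Kato Condition}\label{s3}

Let $\kappa_N(\delta)$ denote the maximum over $i$ in \eqref{K}.

\begin{theorem}\label{main}
Let $W$ be admissible, $\rho^0\in\cK$ and $T<T^*$. There are constants $C_T$ and $\e_0\in(0,1)$, and for each $\delta>0$ a number $\e_1(\delta)>0$, with the following property. If
\[
\kappa_N(\delta)\le\e_0\qquad\text{and}\qquad\bar d(\mu_N^0,\rho^0)\le\e_1(\delta),
\]
then \eqref{ode} has no collision on $[0,T]$. Moreover, for $t\le T$, $i\ne j$ and $\mathsf d=\bar d$ or $d_q$, $1\le q\le\infty$,
\begin{equation}\label{concl}
\frac1{C_T}\le\frac{|X_i(t)-X_j(t)|}{|X_i^0-X_j^0|}\le C_T,\qquad \mathsf d(\mu_N(t),\rho_t)\le C_T\,\mathsf d(\mu_N^0,\rho^0).
\end{equation}
In particular, if $\mu_N^0\rightharpoonup\rho^0$ and \eqref{K} holds, then these conclusions hold for all large $N$, and $\mu_N(t)\rightharpoonup\rho_t$ uniformly on $[0,T]$.
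\end{theorem}

A \emph{subsystem} is a subset of the particles, with the weights renormalized to total mass one. Its \emph{size} is its mass before renormalization.

\begin{theorem}\label{nec}
Suppose that $\mu_N^0\rightharpoonup\rho^0\in\cK$ and that \eqref{K} fails. Let $T,\e>0$. Then there are a radial, attractive, compactly supported admissible potential $W$, a sequence $N_k\to\infty$, and subsystems of $\mu^0_{N_k}$ of size at least $1-\e$, such that:
\begin{enumerate}
\item the subsystems converge weakly to a measure in $\cK$ whose solution exists beyond time $T$;
\item each of the subsystems has a collision before time $T$.
\end{enumerate}
\end{theorem}

Subsystems of size at least $1/2$ inherit \eqref{K}, and their weak limits are bounded by $2\rho^0$. The two theorems therefore combine as follows.

\begin{corollary}
Let $\mu_N^0\rightharpoonup\rho^0\in\cK$. Then \eqref{K} holds if and only if, for every admissible $W$, every weakly convergent sequence of subsystems of size at least $1/2$ is eventually collision-free and converges to the corresponding solution of \eqref{pde}, on each compact part of its lifespan.
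\end{corollary}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 3.1]{CCH}. The particles within distance $2\eta^0$ of $X_i^0$ have mass at most $\rho^0(\bar B(X_i^0,3\eta^0))$. Comparing the other particles with $\rho^0$ through an optimal coupling, we get
\[
\kappa_N(\delta)\le C\|\rho^0\|_p(\eta^0)^{d/p'}(\eta_m^0)^{-\beta}+2^\beta\kappa_{\rho^0}(2\delta).
\]
So \eqref{old} implies \eqref{K}. The converse is false. For instance, equal masses with $\eta_m^0\ge cN^{-1/d}$ satisfy $\kappa_N(\delta)\le C\delta^{d-\beta}$, however slowly they converge.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Put $S=\sup_{t\le T}S(\rho_t)$ and $S_N(t)=\max_i\,(G*\mu_N(t))(X_i(t))$. Consider an interval $[0,\tau]\subset[0,T]$ on which there is no collision and $S_N\le S+1$. By \eqref{key},
\[
|\dot X_i-\dot X_j|\le C[W](S+1)|X_i-X_j| .
\]
Together with Lemma \ref{stab}, this gives \eqref{concl} on $[0,\tau]$, with $C_T\ge1$ depending only on $d,\alpha,[W],S,T$.

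Let $r=\delta/C_T$ and $G_r(x)=\max(|x|,r)^{-\beta}$. This function is bounded and Lipschitz, $G_r*\rho_t\le S$, and $G\le G\mathbf 1_{\{|x|\le r\}}+G_r$. Particles within distance $r$ at time $t$ were initially within distance $\delta$. Hence
\[
S_N(t)\le C_T^\beta\kappa_N(\delta)+S+C(r)\,C_T\,\bar d(\mu_N^0,\rho^0).
\]
With $\e_0=1/(4C_T^\beta)$ and $\e_1(\delta)$ small, the right-hand side is at most $S+1/2$. At $t=0$ this estimate holds without any assumption on $S_N$. By continuity and the lower bound in \eqref{concl}, we can take $\tau=T$.
\end{proof}

For Theorem \ref{nec}, the difficulty is that the sum in \eqref{K} may be spread over many scales, none of which can cause a collapse by itself. We let the outer scales compress the inner ones. This makes the inner ones stronger, and the process accelerates. We use forces of the form
\begin{equation}\label{central}
K(x)=-w(|x|)\,x,\qquad w\ge0 .
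\end{equation}
Under such a force, the convex hull of an isolated set of particles does not increase.

\begin{lemma}\label{collapse}
There are constants $C_*,B_*$, depending only on $d$ and $\alpha$, with the following property. Consider finitely many particles $x_j\in\bar B(0,\delta)$, $\delta\le1/2$, with arbitrary positive masses. Assume that one of them is at the origin and that $\sum_jm_jG(x_j)\ge C_*$. Then there are a subset $\cC$ of the particles, a number $\delta'\in(0,\delta)$ and $w\in C^\infty(0,\infty)$ such that:
\begin{enumerate}
\item $w(r)=B_*r^{-\beta}$ outside a compact subset of $(\delta',\delta)$, $w\ge r^{-\beta/2}$ on $(0,1]$, and $w+r|w'|\le C(d,\alpha)r^{-\beta}$;
\item under the force \eqref{central}, the system $\cC$ has a collision before time $1$. This remains true if $w$ is changed on $(2\delta,\infty)$, or on $(0,\delta')$ subject to $w\ge r^{-\beta/2}$.
\end{enumerate}
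\end{lemma}

\begin{proof}
The proof has three steps.
\begin{itemize}
\item In Step A we select groups of particles at widely separated scales and define $w$.
\item In Step B we show that the groups stay apart.
\item In Step C we show that the innermost group collapses.
\end{itemize}
Let $\gamma\ge200$ be a large integer depending on $d$, and put
\[
\e=\frac1{100d},\quad\gamma_n=2^n\gamma,\quad\ell_n=8^{n-1},\quad L_n=20\gamma_n,\quad\theta_n=\frac{2dL_n(\gamma_n+2)}{\ell_n}\qquad(n\ge1).
\]
Since $\sum\theta_n<\infty$, we may fix $C_*>2^\beta\sum_n(\theta_n+\e/\ell_n)$. Let $B_*=2^{\beta+2}/\e$. We write $M(E)$ for the mass of the particles in $E$.

\medskip
\textbf{Step A.-} For each scale $r=2^{-i}\delta$, $i\ge0$, let
\[
a(r)=r^{-\beta}M(\{|x|\le r\}),\qquad b(r)=r^{-\beta}M(\{r/2<|x|\le r\}).
\]
Then $b\le a$ and $\sum_rb(r)\ge2^{-\beta}C_*$. Run through the scales in decreasing order, starting at level $n=1$. If $b(r)>0$ and $a(r)>\e/\ell_n$, stop and set $r_*=r$, $n_*=n$. Otherwise assign $r$ to level $n$. Pass to level $n+1$ as soon as the sum of $b$ over level $n$ reaches $\theta_n$. Level $n$ uses at most $\theta_n+\e/\ell_n$ of the total sum, so the procedure must stop.

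Fix a level $n<n_*$. Some residue class of $i$ modulo $L_n$ carries at least $\theta_n/L_n$ of its sum. For each scale $r$ in this class, a fraction at least $1/(2d)$ of the mass in $\{r/2<|x|\le r\}$ lies in a half-space $\{x\cdot v\ge r/(2\sqrt d)\}$, where $\pm v$ is a coordinate vector. Call these particles the group $E$ of scale $r$, and put $\lambda=\ell_nr^{-\beta}$. Each $\lambda M(E)$ is at most $\e$, and their sum is at least $\gamma_n+2$. Discard the first and the last scale of the class within the level. Then discard the empty groups, and further groups if necessary, so that
\begin{equation}\label{quota}
\gamma_n\le\sum_{\text{level }n}\lambda M(E)\le\gamma_n+1 .
\end{equation}

Number all remaining groups $E_1,\dots,E_J$ by decreasing scale $r_j$; possibly $J=0$. Let $r_{J+1}=r_*$, and let $\cC_{J+1}$ consist of all particles in $\bar B(0,r_*)$. There are at least two of them. Put $\cC_j=E_j\cup\cC_{j+1}$ and $\cC=\cC_1$. If $E_j$ has level $n$, then, with $r_0=\delta$,
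\begin{equation}\label{lac}
r_j\le2^{-L_n}r_{j-1},\qquad r_{j+1}\le2^{-L_n}r_j,\qquad\lambda_jM(\cC_j)\le\e .
\end{equation}

For such $j$, put $R_j=r_j/\ell_n$ and define
\[
w(r)=r_j^{-\alpha}(R_j^2+r^2)^{-1/2}\qquad\text{for }r\in I_j:=[2^{-L_n/2}r_j,\,4r_j].
\]
The enlarged intervals $[2^{-L_n/2-1}r_j,8r_j]$ are disjoint and lie in $(2r_*,\delta)$. Outside them let $w=B_*r^{-\beta}$, and interpolate between the two formulas with rescaled copies of a fixed cutoff. The upper bound in (1) is clear. On the $j$-th enlarged interval, the formula above is at least $r_j^{-\beta}/9$, and $r\ge r_j^{3/2}/2$ because $r_j\le2^{-L_n}$. This gives the lower bound in (1).

For $|x|\in I_j$, the potential is $r_j^{-\alpha}(R_j^2+|x|^2)^{1/2}$ up to a constant. There we have
\begin{equation}\label{hess}
w\le\lambda_j,\quad 0\le D^2W\le\lambda_j,\quad|D^3W|\le\frac{C\lambda_j}{R_j},\quad\text{and}\quad D^2W\ge\frac{\lambda_j}{12}\ \text{ if }|x|\le2R_j .
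\end{equation}

\medskip
\textbf{Step B.-} Suppose that there is no collision on $[0,1)$. Let $D_j(t)$ be the diameter of $\cC_j$. We claim that for $t<1$ and each $j\le J$, of level $n$,
\begin{equation}\label{apart}
D_j\le4r_j,\qquad\operatorname{dist}(\conv E_j,\conv\cC_{j+1})\ge2^{-L_n/2}r_j .
\end{equation}
Both inequalities are strict initially, so it suffices to improve them while they hold.

The particles outside $\cC_j$ act on it through
\[
\Phi_j(t,x)=\sum_{i<j}\sum_{l\in E_i}m_lW(x-X_l(t)).
\]
By \eqref{apart} and \eqref{hess}, $D^2\Phi_j\ge\sigma_j(t)\ge0$ on $\conv\cC_j$ for some $\sigma_j$. If $X,X'$ realize $D_j$ and $z=X-X'$, then $z\cdot(X-X_l)\ge0$ and $z\cdot(X_l-X')\ge0$ for every $l\in\cC_j$, and these two numbers add up to $|z|^2$. Consequently, for almost every $t$ and all $j\le J+1$,
\begin{equation}\label{diam}
\dot D_j\le-\Big(\sigma_j+M(\cC_j)\inf_{r\le D_j}w(r)\Big)D_j .
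\end{equation}
In particular $D_j\le2r_j$.

Now fix $j\le J$, of level $n$. By \eqref{quota} and \eqref{hess}, on $\conv\cC_j$ we have $D^2\Phi_j\le3\gamma_n$ and $|D^3\Phi_j|\le C\gamma_n\ell_n/r_{j-1}$. Expanding around any fixed particle of $\cC_j$ and using \eqref{lac}, we obtain for $l\in\cC_j$
\[
-\nabla\Phi_j(t,X_l)=-A(t)X_l+y(t)+O(\gamma_n\ell_n2^{-L_n}r_j),\qquad0\le A\le3\gamma_n,
\]
with $A$ and $y$ independent of $l$. Let $\dot{\mathcal L}=-A\mathcal L$, $\mathcal L(0)=I$, so that $\|\mathcal L^{-1}\|\le e^{3\gamma_n}$. Put $Y_l=\mathcal L^{-1}X_l-\int_0^t\mathcal L^{-1}y$. For $\gamma$ large,
\[
\Big|\dot Y_l-\sum_{l'\in\cC_j,\ l'\ne l}m_{l'}w(|X_l-X_{l'}|)(Y_{l'}-Y_l)\Big|\le\e r_j .
\]
Thus the diameter of the points $Y_l$ stays below $3r_j$.

Consider the gap $\min_{E_j}Y_l\cdot v-\max_{\cC_{j+1}}Y_l\cdot v$, where $v$ is the direction attached to $E_j$. Initially it is at least $r_j/(2\sqrt d)-r_{j+1}$. Interactions within $E_j$, or within $\cC_{j+1}$, cannot decrease it. Between the two sets, $w\le\lambda_j$. So the gap decreases at speed at most $3\lambda_jM(\cC_j)r_j+2\e r_j\le5\e r_j$, and it stays above $r_j/(4\sqrt d)$. The distance in \eqref{apart} is therefore at least $e^{-3\gamma_n}r_j/(4\sqrt d)$, which exceeds $2^{1-L_n/2}r_j$. The claim follows.

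\medskip
\textbf{Step C.-} Call level $n<n_*$ active when $D_j\le2R_j$ for all its groups. Level $1$ is active at time $0$, and an active level remains so. Once level $n$ is active, \eqref{quota} and \eqref{hess} allow us to take $\sigma_j=\gamma_n/12$ for every $j$ beyond that level. By \eqref{diam}, after a further time $12\ln\ell_{n+1}/\gamma_n$ all these $D_j$ are at most $2r_j/\ell_{n+1}$. These times add up to at most $24\ln8/\gamma\le1/4$. Hence at time $1/4$ the diameter $D=D_{J+1}$ satisfies $D\le2r_*/\ell_{n_*}$. With $M_*=M(\cC_{J+1})$, the stopping rule and $\beta\ge1$ give
\[
M_*D^{-\beta}\ge2^{-\beta}\e\,\ell_{n_*}^{\beta-1}\ge2^{-\beta}\e .
\]

Choose $\zeta\le1$ with $2\zeta^{\beta/2}\le\beta M_*/4$. Then choose $\delta'$ below all the enlarged intervals, with $(\delta')^{-\beta/2}\ge B_*\zeta^{-\beta}$. For any modification allowed in (2), $\inf_{r\le D}w$ is at least $B_*D^{-\beta}$ when $D\ge\zeta$, and it is always at least $D^{-\beta/2}$. By \eqref{diam}, $D\le\zeta$ at time $1/2$, and $D$ vanishes by time $3/4$. This is a contradiction. Distances above $2\delta$ never occur, and the modification on $(0,\delta')$ does not affect the preceding steps.
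\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
There are $c_0>0$, $N_k\to\infty$ and $\delta_k\to0$ with $\kappa_{N_k}(\delta_k)\ge c_0$. Let $x_k$ be a particle attaining this maximum. Along a subsequence, either $x_k\to x_*$ or $|x_k|\to\infty$.

In the first case, since $\rho^0$ has no atoms, some hyperplane through $x_*$ has measure zero. Let $H$ be the complement of a thin open slab around it. In the second case let $H$ be a large closed ball. In both cases we arrange that $\rho^0(H)>\max(1-\e,0)$ and $\rho^0(\partial H)=0$. For large $k$, the convex components of $H$ and the ball $\bar B(x_k,\delta_k)$ are at mutual distances greater than some fixed $R\in(0,1)$.

Apply Lemma \ref{collapse} to the particles in $\bar B(x_k,\delta_k)$, with masses multiplied by $C_*/c_0$. This gives $\cC^k$, $\delta_k'$ and $w_k$. Pass to a subsequence with $4\delta_1\le R$ and $2\delta_{k+1}\le\delta_k'$. Define $w=w_k$ on $[2\delta_{k+1},2\delta_k]$, extend it by $B_*r^{-\beta}$ for $r\geq2\delta_1$, and cut it off between $R/2$ and $R$. Let
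\[
K(x)=-\frac{C_*}{c_0T}\,w(|x|)\,x .
\]
The corresponding radial potential vanishes outside $B(0,R)$, and $[W]$ is bounded in terms of $d,\alpha,c_0,T$ only. By Theorem \ref{wp}(2), we may take $R$ so small from the outset that the solution starting from $\rho^0|_H/\rho^0(H)$ exists beyond $T$.

The $k$-th subsystem consists of $\cC^k$ and the particles in $H$. The mass of $\cC^k$ tends to zero, so (1) holds. Convex hulls do not increase, so $\cC^k$ never interacts with the other particles. After rescaling time, Lemma \ref{collapse} gives a collision before $T$. Renormalizing the weights only makes it occur sooner.
\end{proof}

\section{Local existence and uniqueness of Kato class solutions}\label{s4}

\begin{theorem}\label{wp}
Let $\rho^0\in\cK$.
\begin{enumerate}
\item For each admissible $W$ there is a unique maximal solution on an interval $[0,T^*)$. Its flow is bi-Lipschitz and $\rho_t\in\cK$. If $T^*<\infty$, then $S(\rho_t)\to\infty$ as $t\to T^*$.
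\item Given $A,T>0$, there is $R>0$ with the following property. If $[W]\le A$ and $W$ vanishes outside $B(0,R)$, then $T^*>T$ and $\Lip(K*\rho_t)\le1/(20T)$ on $[0,T]$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\Psi$ is a homeomorphism of $\R^d$ and $\Psi^{-1}$ is $L$-Lipschitz, then
\begin{equation}\label{push}
\kappa_{\Psi\#\rho}(\delta)\le L^\beta\kappa_\rho(L\delta),\qquad S(\Psi\#\rho)\le L^\beta S(\rho).
\end{equation}
Multiply $K$ by a smooth cutoff that vanishes for $|x|\le\e$ and equals one for $|x|\ge2\e$. The resulting kernel $K_\e$ is bounded and Lipschitz. It satisfies \eqref{key} uniformly in $\e$, and $|K_\e-K|\le2\e[W]G$. By \cite{Dob}, it generates a global solution $\rho^\e_t$ with flow $\Psi^\e_t$. From \eqref{push},
\[
S(\rho_t^\e)\le S(\rho^0)\exp\Big(C[W]\int_0^tS(\rho_s^\e)\,ds\Big).
\]
So $S(\rho^\e_t)\le2S(\rho^0)$ for $t\le c/([W]S(\rho^0))$. On this interval the flows are uniformly bi-Lipschitz, and \eqref{key} gives
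\[
\|\partial_t(\Psi^\e_t-\Psi^{\e'}_t)\|_\infty\le C\big(\|\Psi^\e_t-\Psi^{\e'}_t\|_\infty+\e+\e'\big).
\]
Hence $\Psi^\e$ converges uniformly to a bi-Lipschitz family $\Psi$. The same estimate shows that $K_\e*\rho^\e_t\circ\Psi_t^\e$ converges to $K*\rho_t\circ\Psi_t$, where $\rho_t=\Psi_t\#\rho^0$. Thus $\rho_t$ is a solution, and it belongs to $\cK$ by \eqref{push}. Uniqueness follows from Lemma \ref{stab}. The lower bound on the existence time gives the continuation criterion.

For (2), as long as $\Psi_t^{-1}$ is $2$-Lipschitz we have
\[
\Lip(K*\rho_t)\le CA\,\kappa_{\rho_t}(R)\le CA\,2^\beta\kappa_{\rho^0}(2R).
\]
This is at most $1/(20T)$ for small $R$. The bound on $\Psi_t^{-1}$ then persists up to time $T$, and $S(\rho_t)$ stays bounded.
\end{proof}

\section{Propagation of chaos}\label{s5}

From now on $m_i=1/N$. For $\rho^0\in\cK$, define
\[
\Pi(r)=\rho^0\otimes\rho^0\big(\{(x,y):|x-y|\le r\}\big).
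\]

\begin{theorem}\label{chaos}
Let the initial positions be independent with law $\rho^0\in\cK$.
\begin{enumerate}
\item Suppose that $\Pi(r)=o(r^{2\beta})$ as $r\to0$. Then, for every admissible $W$ and every $T<T^*$, with probability tending to one there is no collision on $[0,T]$ and \eqref{concl} holds. In particular, chaos propagates.
\item Suppose that $\Pi(r)\neq o(r^{2\beta})$ and $\alpha>0$, and let $T>0$. Then there are a compactly supported admissible $W\in C^\infty(\R^d\setminus\{0\})$ with $T^*>T$, a number $\theta>0$ and a sequence $N_k\to\infty$ with the following property. With probability at least $\theta$, the system of $N_k$ particles has no collision on $[0,T]$, and at time $T$ no ball of radius $k$ contains more than two particles. In particular, $\mu_N(T)$ does not converge in law to $\rho_T$.
\end{enumerate}
\end{theorem}

The potential in (2) is deterministic and depends neither on time nor on $N$.

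\begin{corollary}
Let $\alpha>0$, and let $\rho^0\in L^p$ be a probability density with $(1+\alpha)p'<d$. Chaos propagates on $[0,T^*)$ for every admissible potential if and only if $\alpha<(d-2)/2$.
\end{corollary}

\begin{proof}
Young's inequality gives $\Pi(r)\le Cr^d$ if $p\ge2$, and $\Pi(r)\le Cr^{2d/p'}$ if $p<2$. Both bounds are $o(r^{2\beta})$ when $2\beta<d$. Conversely, cover a ball of positive measure by $O(r^{-d})$ cubes of diameter $r$. The Cauchy--Schwarz inequality gives $\Pi(r)\ge cr^d$ for $r\le1$, so part (2) applies when $2\beta\ge d$.
\end{proof}

Part (2) rests on the next proposition, which is proved in Section \ref{s6}.

\begin{proposition}\label{pair}
Let $\alpha>0$ and $\rho^0\in\cK$. For $N$ in an infinite set, consider random or deterministic configurations with $\bar d(\mu_N^0,\rho^0)\to0$ in probability. Suppose there are $C_1,\theta_1>0$ and $r_N\le C_1N^{-1/\beta}$ such that, with probability at least $\theta_1$, one pair is at a distance in $(0,r_N]$ and all other distances exceed $8r_N$. Then the conclusion of Theorem \ref{chaos}(2) holds for every $T>0$.
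\end{proposition}

\begin{remark}
Approximate the uniform density on a cube by a regular grid, and move one particle to distance $N^{-1/\beta}$ from a neighbour. Then $\eta^0\to0$ and $(\eta^0)^d(\eta^0_m)^{-\beta}$ is bounded, yet Proposition \ref{pair} applies. So for $\alpha>0$, boundedness in \eqref{old} or in \eqref{K} does not even imply weak convergence.
\end{remark}

\begin{proof}[Proof of Theorem \ref{chaos}]
(1) Let $\e_0$ be as in Theorem \ref{main}, and fix $\delta$ with $\kappa_{\rho^0}(\delta)\le\e_0/2$. Since $\mu_N^0\rightharpoonup\rho^0$ almost surely, it suffices to show that $\PP(\kappa_N(\delta)>\e_0)\to0$.

Let $r=N^{-1/\beta}$. The probability that some pair is within distance $r$ is at most $N^2\Pi(r)\to0$. For $j\ge2$ put
\[
\zeta_j=\frac1NG(X_1^0-X_j^0)\mathbf 1_{\{r<|X_1^0-X_j^0|\le\delta\}}\in[0,1].
\]
Let $\EE_1$ denote expectation given $X_1^0$. Conditionally on $X_1^0$, the $\zeta_j$ are independent and identically distributed, and $N\EE_1\zeta_2\le\e_0/2$. Since $\zeta_2^4\le\zeta_2^3$ and $(\EE_1\zeta_2^2)^2\le\EE_1\zeta_2\,\EE_1\zeta_2^3$,
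\[
\EE_1\Big(\sum_j(\zeta_j-\EE_1\zeta_j)\Big)^4\le C\big(N\EE_1\zeta_2^4+(N\EE_1\zeta_2^2)^2\big)\le CN\EE_1\zeta_2^3 .
\]
A union bound over the $N$ particles now gives
\[
\PP(\kappa_N(\delta)>\e_0)\le N^2\Pi(r)+\frac{C}{\e_0^4N}\int_r^\infty\frac{\Pi(s)}{s^{3\beta+1}}\,ds .
\]
The integral is $o(r^{-\beta})=o(N)$, which proves (1).

(2) There is a sequence of radii $r\to0$ along which $\Pi(r)\ge cr^{2\beta}$. Let $Q$ run over a grid of cubes of diameter $r$, so that $\sum_Q\rho^0(Q)^2\le\Pi(r)$. A ball of radius $8r$ meets a bounded number of cubes. Therefore
\[
\Pi(8r)\le C\Pi(r),\qquad\int\rho^0(\bar B(x,8r))^2\,d\rho^0(x)\le C\sum_Q\rho^0(Q)^3\le C\Pi(r)^{3/2}.
\]
Hence a given pair is within distance $r$, with all other distances above $8r$, with probability at least
\[
\Pi(r)\big(1-CN\Pi(r)^{1/2}-CN^2\Pi(r)\big).
\]
Choose $N=\lfloor c_1\Pi(r)^{-1/2}\rfloor$, with $c_1$ so small that the bracket is at least $1/2$. Then $N\to\infty$ and $r\le C_1N^{-1/\beta}$. The events for different pairs are disjoint, so their union has probability at least $c_1^2/8$ for large $N$. Proposition \ref{pair} applies.
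\end{proof}

\section{Dispersal of the swarm by a single pair}\label{s6}

In this section $\alpha>0$. If $W$ is not even, a tight pair propels itself, with a velocity that depends on its internal vector $z$. When $|z|$ decreases exponentially fast, $-\ln|z|$ serves as a clock. The direction $\omega=z/|z|$ responds to the strain produced by the other particles, and it serves as a memory. We first solve the resulting control problem and then encode the solution in a potential.

\subsection{A control problem}
Fix $n$, $m>0$, and an admissible $W_0\in C^\infty(\R^d\setminus\{0\})$ that vanishes outside $B(0,1)$. Assume that its force has the form
\[
K(x)=-(M|x|^{-\beta}+\lambda)x\qquad\text{near the origin},\quad M>0 .
\]
For distinct points $c,X_1,\dots,X_n$ put $F(x)=m\sum_lK(x-X_l)$, and consider
\begin{equation}\label{ctrl}
\dot X_j=F(X_j)+2mK(X_j-c),\qquad\dot c=F(c)+u .
\end{equation}
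Fix $L\ge1$ and $\tau>0$. Call $(c,X)$ \emph{spread} if all its mutual distances exceed $L$. Spread configurations are at rest when $u=0$.

\begin{lemma}\label{open}
From any configuration, some control $u\in C_c^\infty((0,\tau/2);\R^d)$ steers \eqref{ctrl}, without collision, to a spread configuration at time $\tau/2$.
\end{lemma}

\begin{proof}
Say that one configuration leads to another if, for every $\e>0$, a piecewise continuous control of duration less than $\e$ steers the first, without collision, to within $\e$ of the second. By continuous dependence on the data, this relation is transitive.

We can move $c$ alone to any unoccupied point. To do so, take a smooth path $\gamma$ avoiding the $X_j$ and put $u(t)=\e^{-1}\gamma'(t/\e)$ on $[0,\e]$. The $X_j$ move by $O(\e)$.

We can also move one particle $X_j$ along any segment that avoids the other $X_l$. Let $v$ be the direction of the segment. Bring $c$ to $X_j+bv$, with $b$ small, and choose $u$ so that $c-X_j$ stays equal to $bv$. Then, uniformly in $b$,
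\[
\dot X_j=2mMb^{-\alpha}v+O(1),\qquad\dot X_l=O(1)\quad(l\ne j).
\]
The segment is covered in time $O(b^\alpha)$, with errors $O(b^\alpha)$. Afterwards we move $c$ to any desired free position.

Moving the particles one at a time along polygonal lines, we reach a spread configuration before time $\tau/2$. Extend the control by zero and approximate it in $L^1$ by a smooth one.
\end{proof}

Fix orthonormal vectors $e,e'$, and put $\chi=e'\cdot\partial_eK$. The next lemma says that strain measured along a curve recovers any linear statistic of the relative positions $\xi_j=X_j-c$.

\begin{lemma}\label{read}
Let $\pi$ be a finite measure with compact support in $(\R^d\setminus\{0\})^n$, let $\psi\in C(\R^d)$, and let $\e>0$. There are $a>0$ and a smooth curve $\gamma:[0,1]\to\R^d$, vanishing near both ends, with the following property. For $\xi$ outside a set of measure $\e$, the curve avoids all the $\xi_j$, and
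\begin{equation}\label{reading}
\Big|\frac1a\int_0^1\sum_j\chi(\gamma(t)-\xi_j)\,dt-\sum_j\psi(\xi_j)\Big|<\frac14 .
\end{equation}
\end{lemma}

\begin{proof}
Since $\beta<d$, the kernel $K$ belongs to $W^{1,1}$. So $\chi$ is integrable, is supported in $\bar B(0,1)$, and has integral zero. It does not vanish identically near the origin. Let all the $\xi_j$ lie in $\bar B(0,R)$.

The functions $x\mapsto\int\phi(y)\chi(y-x)\,dy$, with $\phi\in C_c(\R^d)$, are dense in $C(\bar B(0,R))$. Indeed, an annihilating measure $\nu$ satisfies $\hat\chi\hat\nu=0$, and both factors are entire, so $\nu=0$. Choose $\phi$ so that this function is within $1/(8n)$ of $\psi$ on $\bar B(0,R)$. Adding a multiple of the indicator of a large ball does not change the function there, because $\int\chi=0$. We may thus assume that $\phi\ge0$ and $\int\phi=1/a>0$.

Draw $y_1,y_2,\dots$ independently with density $a\phi$. For each $\xi$, almost surely the segments $[0,y_l]$ avoid the $\xi_j$, and
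\[
\frac1\ell\sum_{l\le\ell}\sum_j\chi(y_l-\xi_j)\longrightarrow a\sum_j\int\phi(y)\chi(y-\xi_j)\,dy .
\]
By Fubini's theorem, one sequence $(y_l)$ has both properties for $\pi$-almost every $\xi$. Take $\ell$ large. Let $\gamma$ visit $y_1,\dots,y_\ell$ along these segments and rest at each for the same time. As the time not spent at these points tends to zero, the integral in \eqref{reading} tends to the above average for almost every $\xi$. The lemma follows.
\end{proof}

Let $\Sp=\{\omega\in\mathbb S^{d-1}:\omega\cdot e>0\}$, and let $\nabla_\omega$ be the spherical gradient. A \emph{program} is a pair $f,h\in C_c^\infty((0,\tau)\times\Sp)$. It closes \eqref{ctrl} through
\begin{equation}\label{prog}
u=f(t,\omega)\,\omega+\nabla_\omega f(t,\omega),\qquad\dot\omega=(I-\omega\otimes\omega)\nabla F(c)\,\omega+\nabla_\omega h(t,\omega).
\end{equation}
Note that $u=v(t)$ wherever $f=v(t)\cdot\omega$ locally in $\omega$.

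\begin{proposition}\label{feedback}
Let $\pi$ be a finite Borel measure on the states $(c,X,\omega)$ with distinct points and $\omega\cdot e\ge1/2$, and let $\e>0$. There is one program with the following property. Outside a set of initial states of measure $\e$, the solution of \eqref{ctrl}--\eqref{prog} exists on $[0,\tau]$, keeps $\omega$ in $\Sp$, and is spread at time $\tau$.
\end{proposition}

\begin{proof}
Restrict $\pi$ to a compact set $\cQ$. We shall shrink $\cQ$ twice, losing less than $\e$ of the measure in total.

For a control $v$, let $O_v$ be the set of relative configurations $\xi$ from which $v$ succeeds in the sense of Lemma \ref{open}. These sets are open and invariant under permutations, and they cover all configurations. By compactness there is $\ell>0$ such that the $\ell$-neighbourhood of each configuration in $\cQ$, for the norm $\max_j|\xi_j|$, lies in some $O_v$.

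Take a grid of cubes of diameter less than $\ell$ whose faces are null for the law of each $\xi_j$. Shrink $\cQ$ so that the $\xi_j$ avoid the faces. They then range over a compact set contained in finitely many open cubes $Q_0,Q_1,\dots$. Choose a continuous $\psi$ equal to $(n+1)^i$ on the part of this set in $Q_i$. The integer $\Theta(\xi)=\sum_j\psi(\xi_j)$ determines the number of particles in each cube. Hence, for each of its finitely many values $\vartheta$, there is a control $v_\vartheta$ that succeeds on a compact neighbourhood $\mathcal N_\vartheta$ of the configurations of $\cQ$ with $\Theta=\vartheta$. Along all these controlled trajectories, $|\nabla F(c)|\le C_2$ for some $C_2$.

Apply Lemma \ref{read}, and shrink $\cQ$ so that its conclusion holds on all of $\cQ$. Let $\sigma>0$ be small. The program has three phases. In the first two, the formulas are imposed on $\{\omega\cdot e\ge1/4\}$ and cut off inside $\Sp$.

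\smallskip
\emph{Reset, for a time $\sigma^2$.} Take $f=0$ and $h=\sigma^{-3}\omega\cdot e$. The angle $\varphi$ between $\omega$ and $e$ satisfies $\dot\varphi\le-\sigma^{-3}\sin\varphi+C$. At the end $\omega=e+O(\sigma^2)$, and the positions have moved by $O(\sigma^2)$.

\smallskip
\emph{Reading, for a time $\sigma$.} Take $h=0$ and $f=\sigma^{-1}\gamma'((t-\sigma^2)/\sigma)\cdot\omega$. Up to errors $O(\sigma)$, the point $c$ runs through the loop $c(0)+\gamma$, the $X_j$ stay fixed, and $\omega=e$. At the end,
\[
\omega\cdot e'=\sigma m\int_0^1\sum_j\chi(\gamma(t)-\xi_j)\,dt+O(\sigma^2),
\]
where $\xi$ is the initial relative configuration. Let $\vartheta=\Theta(\xi)$. For small $\sigma$, uniformly on $\cQ$, the configuration now lies in $\mathcal N_\vartheta$, and $\omega$ lies in
\[
E_\vartheta=\Big\{\omega:\ \omega\cdot e\ge\frac12,\ \Big|\frac{\omega\cdot e'}{\sigma ma}-\vartheta\Big|\le\frac13\Big\}.
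\]
Fix such a $\sigma$, with $\sigma^2+\sigma<\tau/2$.

\smallskip
\emph{Execution, for a time $\tau/2$.} The $E_\vartheta$ are disjoint compact sets. Choose open neighbourhoods $V_\vartheta$ with disjoint closures in $\Sp$. Take $f=v_\vartheta(t-\sigma^2-\sigma)\cdot\omega$ on $V_\vartheta$. Take $h=Hh_0(\omega)$, where $h_0$ is smooth, equal to one on $\bigcup E_\vartheta$, and supported in $\bigcup V_\vartheta$. Let $y\in(0,1)$ be a regular value of $h_0$. On $\{h_0=y\}$,
\[
\frac d{dt}h_0(\omega)\ge H|\nabla_\omega h_0|^2-C_2|\nabla_\omega h_0|>0
\]
if $H$ is large. So $\omega$ cannot leave $V_\vartheta$, and the control is exactly $v_\vartheta$. The configuration becomes spread.

\smallskip
Afterwards take $f=h=0$, so that the state is at rest. The function $f$ is already smooth. Multiply $h$ by a time cutoff that vanishes near the switching times. The change can be made arbitrarily small in $L^1_tC^2_\omega$. Since the conclusions are open conditions and $\cQ$ is compact, they persist.
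\end{proof}

\subsection{Encoding the program in a potential}

\begin{proof}[Proof of Proposition \ref{pair}]
Put $M=2C_1^\beta/T$. Fix smooth functions $\phi_0\ge0$ and $\phi_1>0$, both equal to one on $[0,1]$, with $\phi_0(t)=0$ and $\phi_1(t)=t^{-\beta}$ for $t\ge2$. For $0<\sigma<r/2$, define radial potentials vanishing outside $B(0,2r)$ by
\[
\nabla U_{r,0}=M\phi_0(|x|/r)|x|^{-\beta}x,\qquad\nabla U_{r,\sigma}=M\phi_0(|x|/r)\,\sigma^{-\beta}\phi_1(|x|/\sigma)\,x .
\]
They satisfy $[U_{r,\sigma}]\le C_0M$ uniformly. Let $A=(C_0+2)M$, and let $R\le1$ be given by Theorem \ref{wp}(2). Call $V$ \emph{regular} if it is smooth on $\R^d$, vanishes outside $B(0,R)$, satisfies $[V]\le A$, and has $\nabla V=\lambda x$ near the origin for some $\lambda\ge0$. We prove the following, with $\theta=c(d)\theta_1$.

\smallskip
\emph{Claim. Given a regular $V$, an integer $k\geq1$ and $\zeta\in(0,R)$, there are an arbitrarily large $N$ and a regular $V'$, equal to $V$ outside $B(0,\zeta)$, with this property. With probability at least $2\theta$, the $N$ particles are distinct and, when driven by $V'$, no ball of radius $k$ contains three of them at time $T$.}

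\smallskip
The claim implies the proposition. Start from $V=0$ and apply it for $k=1,2,\dots$. The force of a regular potential is Lipschitz and vanishes at the origin, so distinct particles never collide. After each stage we can therefore choose the next $\zeta$, at most half the previous one, so that all distances exceed $\zeta$ on $[0,T]$ on a part of the good event of probability at least $\theta$. Later stages do not affect these trajectories. The potentials are eventually constant on each compact subset of $\R^d\setminus\{0\}$. Their limit $W$ has $[W]\le A$ and vanishes outside $B(0,R)$, so $T^*>T$.

We prove the claim in three steps.

\medskip
\textbf{Step A.-} \emph{The pair collapses.} Write $r=r_N$ and $m=1/N$. Take $N$ so large that $2r<\zeta$, that $\nabla V=\lambda x$ on $B(0,2r)$, and that the supremum defining $[V]$, restricted to this ball, is at most $M$. Let $X_a,X_b$ be the close pair, and put
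\[
z=X_a-X_b,\qquad c=\frac{X_a+X_b}2,\qquad\omega=\frac z{|z|} .
\]
Call the other particles $X_1,\dots,X_n$. By the pigeonhole principle there are a deterministic unit vector $e$ and an event $\Omega$ of probability at least $3\theta$ on which the pair exists, $\omega(0)\cdot e\ge3/4$, and $\bar d(\mu_N^0,\rho^0)\le\e_N$, where $\e_N\to0$.

On $\Omega$, run the system with $W_0=V+U_{r,0}$. As long as all distances other than $|z|$ exceed $2r$, the potential $U_{r,0}$ acts only within the pair. Let $\rho^V_t$ solve \eqref{pde} for the potential $V$. Apply Dobrushin's coupling argument with the smooth potential $V$. The pair contributes at most $2/N$ to the cost, so
\[
\bar d(\mu_N(t),\rho_t^V)\le C_V(\e_N+2/N).
\]
Since $D^2V$ is bounded and Lipschitz, Theorem \ref{wp}(2) gives $\Lip(\nabla V*\mu_N(t))\le1/(10T)$ for large $N$. It follows that
\[
\frac d{dt}|z|^\beta\le\beta\Big(\frac{|z|^\beta}{10T}-\frac{2M}N\Big)\le-\frac{3r^\beta}T,\qquad|\dot\omega|\le\frac1{10T},\qquad|\dot X_j-\dot c|\le\frac{|X_j-c|+r}{10T}.
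\]
Also $|\dot X_j-\dot X_l|\le|X_j-X_l|/(10T)$. Up to time $T/3$, the mutual distances of $c,X_1,\dots,X_n$ therefore stay above $7r$, so the standing assumption persists. The pair collides at a time $t_c\le T/3$. The state $(c,X,\omega)$ has a limit at $t_c$, with distinct points and $\omega\cdot e\ge1/2$.

Let $\pi$ be the image of $\PP|_\Omega$ under this limit state. Apply Proposition \ref{feedback} with $\tau=T/2$, $L=2k+1$ and $\e=\theta/2$. This gives a program $(f,h)$, supported at times at least some $s_0>0$.

\medskip
\textbf{Step B.-} \emph{The potential.} For large $\Lambda$, define $\sigma$ by $2mM\sigma^{-\beta}=\Lambda$, and put
\[
s(x)=-\frac{\ln|x|}\Lambda,\qquad\tilde f(x)=|x|\,f\Big(s(x),\frac x{|x|}\Big),\qquad\tilde h(x)=|x|^2\,h\Big(s(x),\frac x{|x|}\Big).
\]
Extending $f$ and $h$ by zero, let
\[
P(x)=-\frac1m\Big[\big(\tilde f+\tfrac12\tilde h\big)(x)-\big(\tilde f-\tfrac12\tilde h\big)(-x)\Big],\qquad V'=V+U_{r,\sigma}+P .
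\]
The function $P$ is smooth and supported in $e^{-\Lambda\tau}\le|x|\le e^{-\Lambda s_0}$. For large $\Lambda$ this annulus lies inside $B(0,\sigma)$. We have $|\nabla P|+|x||D^2P|\le C$ with $C$ independent of $\Lambda$, and hence
\[
[P]\le Ce^{-\alpha\Lambda s_0}\le M
\]
for large $\Lambda$, because $\alpha>0$. Thus $V'$ is regular and equals $V$ outside $B(0,\zeta)$. If $z\cdot e>0$, then
\begin{equation}\label{forces}
-m\nabla P(z)=\nabla\big(\tilde f+\tfrac12\tilde h\big)(z),\qquad-m\nabla P(-z)=\nabla\big(\tilde f-\tfrac12\tilde h\big)(z).
\end{equation}

\medskip
\textbf{Step C.-} \emph{The limit $\Lambda\to\infty$.} Here $N$ is fixed. Take an initial configuration in $\Omega$ whose limit state is not exceptional for Proposition \ref{feedback}, and run the system with $V'$. Until $|z|=2\sigma$, the motion is that of Step A. Then $|z|$ reaches $\sigma$ in time $O(1/\Lambda)$, during which $(c,X,\omega)$ has bounded speed. Call this time $t_\Lambda$. As $\Lambda\to\infty$, we have $t_\Lambda\to t_c$ and $s(z(t_\Lambda))\to0$, and the state at $t_\Lambda$ tends to the limit state of Step A.

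After $t_\Lambda$, suppose that $|z|\le\sigma$, $\omega\in\Sp$, and $(c,X)$ lies in a fixed compact set of configurations with distinct points. Let $K=-\nabla W_0$, and define $F$ as in \eqref{ctrl}. By \eqref{forces}, uniformly on this set,
\begin{align*}
\dot X_j&=F(X_j)+2mK(X_j-c)+o(1),\\
\dot c&=F(c)+\nabla\tilde f(z)+o(1),\\
\dot z&=-(\Lambda+2m\lambda)z+\nabla F(c)z+\nabla\tilde h(z)+o(|z|).
\end{align*}
With $f$ and $h$ evaluated at $(s(z),\omega)$, we have
\[
\nabla\tilde f(z)=f\omega+\nabla_\omega f+O(1/\Lambda),\qquad\nabla\tilde h(z)=|z|\big(2h\,\omega+\nabla_\omega h+O(1/\Lambda)\big).
\]
Therefore $\frac d{dt}s(z)=1+O(1/\Lambda)$, and in particular $|z|$ keeps decreasing. Moreover, $(c,X,\omega)$ solves \eqref{ctrl}--\eqref{prog} up to errors $o(1)$, with program time $t-t_\Lambda$. By Gronwall's lemma and a continuity argument, it converges uniformly on $[t_\Lambda,t_\Lambda+\tau]$ to the solution given by Proposition \ref{feedback}.

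For large $\Lambda$, at time $t_\Lambda+\tau<T$ the configuration $(c,X)$ is therefore spread, and $s(z)$ has passed the support of the program. From then on the $X_j$ are at rest and the pair contracts towards its fixed midpoint. So at time $T$ no ball of radius $k$ contains three particles.

This holds for all large $\Lambda$ at each configuration of an event of probability at least $3\theta-\theta/2$. A single large $\Lambda$ thus works with probability at least $2\theta$, which proves the claim.
\end{proof}

\end{document}
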